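\documentclass{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nnz}{\mathrm{nnz}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{How to Prove that CountGauss Looks Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why can a CountSketch followed by a small Gaussian matrix stand in for a large Gaussian matrix? Kapralov, Potluru and Woodruff showed that, on any fixed input with $d$ columns, the two resulting $m\times d$ sketches are within total variation distance $\delta$ once the CountSketch has $B\geq Cd^2m/\delta^2$ rows. We give a self-contained proof that takes about a page. We apply $e^x\geq 1+x$ to a ratio of Gaussian densities, and observe that the linear term averages to zero because CountSketch is unbiased. The proof needs no KL divergence, Pinsker's inequality, power series or tail bound. It also gives a stronger theorem: the distance is at most $18d^2m/B$, so $B\geq 19d^2m/\delta$ rows are enough. This dependence on $\delta$ is optimal.
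\end{abstract}

\section{Introduction}\label{sec:intro}
Many algorithms shrink a tall $n\times d$ matrix $X$ by replacing it with $\tilde GX$, where $\tilde G$ is an $m\times n$ Gaussian matrix. Such sketches are easy to analyze, but the direct computation takes $O(m\cdot\nnz(X))$ time, where $\nnz(X)$ counts the nonzero entries of $X$. A CountSketch matrix $S$~\cite{ccf,cw} can be applied in $O(\nnz(X))$ time, but it lacks the rotational symmetry on which some of these analyses depend.

Kapralov, Potluru and Woodruff~\cite{kpw} showed that one can have both the speed and the symmetry. Their \emph{CountGauss} transform applies a CountSketch $S$ with $B$ rows and then an $m\times B$ Gaussian matrix $G$. Their main theorem\footnote{We refer throughout to the corrected arXiv version of~\cite{kpw}.} says that if $B\geq Cd^2m/\delta^2$, for an absolute constant $C$, then the total variation distance between $GSX$ and $\tilde GX$ is less than $\delta$. They applied the transform to nonnegative matrix factorization and to support vector machines.

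\subsection{Our Results}
{\bf A Simpler Proof.}
The proof in~\cite{kpw} uses Markov's inequality to restrict to a good set of matrices $S$. It then computes a Kullback-Leibler (KL) divergence, estimates it with two matrix power series, adds it up over the rows, and returns to total variation by Pinsker's inequality. Later work shortens this route but still goes through KL divergence and Pinsker's inequality (see Section~\ref{sec:related}).

We instead bound the probability of an arbitrary event directly. About Gaussians we need only the density and the second moments, and the one analytic inequality is $e^x\geq 1+x$. About CountSketch we need the usual variance computation, which we include. No cited result is used in the proof.

\medskip\noindent
{\bf A Better Bound.}
Pinsker's inequality introduces a square root that our argument does not have. We obtain a distance of $O(d^2m/B)$ rather than $O(\sqrt{d^2m/B})$, and the rate $1/B$ cannot be improved.

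\emph{Consequently, a Gaussian sketch of $X$ can be simulated up to total variation distance $\delta$ in $O(\nnz(X)+m^2d^3/\delta)$ time.}

\section{A New Analysis of the Transform}\label{sec:analysis}
A CountSketch matrix $S\in\R^{B\times n}$ has $i$-th column $\sigma_ie_{h(i)}$, where the signs $\sigma_i\in\{-1,+1\}$ and the positions $h(i)\in\{1,\ldots,B\}$ are uniform and all independent. We call a matrix \emph{standard Gaussian} if its entries are i.i.d.\ $N(0,1)$. Our result is the following.

\begin{theorem}\label{thm:main}
Let $m,B\geq 1$ be integers and let $U\in\R^{n\times d}$ satisfy $U^TU=I$. Let $S\in\R^{B\times n}$ be a CountSketch matrix, and let $G\in\R^{m\times B}$ and $\tilde G\in\R^{m\times n}$ be standard Gaussian, with $G$ independent of $S$. Then
$$
D_{TV}(GSU,\tilde GU)\leq \frac{18\,d^2m}{B}.
$$
\end{theorem}

Section~\ref{sec:proof} contains the proof. The main theorem of~\cite{kpw} follows with $C=19$: if $\delta\in(0,1)$ and $B\geq 19d^2m/\delta^2$, or merely $B\geq 19d^2m/\delta$, then the distance is less than $\delta$. As in~\cite{kpw}, the bound passes to every $n\times d$ matrix $X$ with $n\geq d$, because $X=UR$ for some such $U$, and multiplying both sketches by $R$ cannot increase their distance.

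The idea behind Theorem~\ref{thm:main} is as follows. Given $S$, the rows of $GSU$ are independent Gaussians with covariance $I+\Delta_S$, where $\Delta_S=U^TS^TSU-I$. The earlier argument fixes $S$ and bounds the distance between two Gaussians, which is of first order in $\Delta_S$. We fix an \emph{event} instead, and view its probability as a function $F(\Delta)$ of the error $\Delta$ in the covariance. It is enough to bound $F$ from below, since the same bound will apply to the complement of the event. Lower bounds are easy here: a Gaussian density is an exponential, and an exponential lies above its tangent line. This gives
$$
F(\Delta)\geq F(0)+(\text{a linear function of }\Delta)-O(m\|\Delta\|_F^2).
$$
Since $\expect[\Delta_S]=0$, the linear term disappears when we average over $S$. What remains is the variance of CountSketch.

For fixed $m$ the theorem is tight up to a constant factor. Lemma~\ref{lm:lb} shows that when $d\geq 2$ and $\delta\leq 1/2$, a distance below $\delta$ for all $U$ requires $B>d^2/(8\delta)$.

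\section{Other Related Work}\label{sec:related}
{\bf Distance between two Gaussians.}
Devroye, Mehrabian and Reddad~\cite[Theorem 1.1]{dmr} prove that $N(0,I)$ and $N(0,I+\Delta)$ are at distance at most $\frac32\|\Delta\|_F$; see also Barsov and Ulyanov~\cite{bu}. The shortest earlier route we know to the theorem of~\cite{kpw} is to apply this in dimension $md$ for each $S$, and then to use convexity of total variation, Jensen's inequality and the variance of CountSketch.\footnote{This route yields the stated condition $B\geq Cd^2m/\delta^2$. The proof as written in~\cite{kpw} assumes $B\geq Cd^2m/\delta^3$, the extra factor coming from Markov's inequality.} The work then lies in the cited bound, which rests on the Gaussian KL formula, a second-order estimate of the logarithm, and Pinsker's inequality. Our Lemma~\ref{lm:tangent} replaces this chain, apart from the variance computation. We do borrow one observation from~\cite{dmr}: a small eigenvalue of $I+\Delta$ makes $\|\Delta\|_F$ large enough for a crude bound to suffice.

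\medskip\noindent
{\bf Gaussian mixtures.}
It is known that the first-order effect of a random covariance cancels on averaging, and we do not claim this idea. Fujikoshi, Ulyanov and Shimizu~\cite{fus} give $L_1$ error bounds for expansions of normal mixtures with a positive definite random scale matrix. In one dimension, Favaro et al.~\cite[Proposition 5.4]{fhmnp} use Stein's method to bound the total variation distance in terms of the variance of the random variance. Trevisan~\cite{trevisan} obtains the corresponding faster rate for neural networks in Wasserstein distance. Closest to our bound is that of Celli and Peccati~\cite{cp}. For a random covariance $I+\Delta$ with $\expect[\Delta]=0$, they use entropy and interpolation to bound the total variation distance by $C_d\,(\expect\|\Delta\|_F^8)^{1/4}$, where $C_d$ depends on the dimension. For Theorem~\ref{thm:main} we need the second moment and an absolute constant, and Lemma~\ref{lm:tangent} provides both.

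\medskip\noindent
{\bf The variance of CountSketch.}
Lemma~\ref{lm:moments} is standard. It underlies the subspace embedding bounds of Meng and Mahoney~\cite{mm} and of Nelson and Nguyen~\cite{nn}, and it is quoted in~\cite{kpw} from the survey~\cite{woodruff}. We prove it in full.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In this section we prove

\medskip\noindent
{\bf Theorem~\ref{thm:main}} \emph{(Restated) If $U\in\R^{n\times d}$ satisfies $U^TU=I$, $S\in\R^{B\times n}$ is a CountSketch matrix, and $G\in\R^{m\times B}$, $\tilde G\in\R^{m\times n}$ are standard Gaussian with $G$ independent of $S$, then $D_{TV}(GSU,\tilde GU)\leq 18d^2m/B$.}

\medskip
We write $\succeq$ for the positive semidefinite order and $\|\cdot\|_F$ for the Frobenius norm. For a symmetric $d\times d$ matrix $\Delta\succeq -I$, let $Z_\Delta$ be an $m\times d$ matrix with independent $N(0,I+\Delta)$ rows, and put $Z=Z_0$. When $I+\Delta$ is invertible, $Z_\Delta$ has density
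$$
p_\Delta(z)=(2\pi)^{-md/2}\det(I+\Delta)^{-m/2}\exp\left(-\tfrac12\tr\left(z(I+\Delta)^{-1}z^T\right)\right).
$$

\begin{definition}[Total variation distance]
For random matrices $P,Q$ of the same size, $D_{TV}(P,Q)=\sup_A\left(\prob[Q\in A]-\prob[P\in A]\right)$, where $A$ ranges over Borel sets. No absolute value is needed, since passing to the complement of $A$ changes the sign.
\end{definition}

The key step is the following lemma.

\begin{lemma}\label{lm:tangent}
Fix a Borel set $A\subseteq\R^{m\times d}$ and let $F(\Delta)=\prob[Z_\Delta\in A]$. There is a linear function $L$ such that for every symmetric $\Delta\succeq -I$,
$$
F(\Delta)\geq F(0)+L(\Delta)-9m\|\Delta\|_F^2.
$$
\end{lemma}
\begin{proof}
We take $L(\Delta)=\frac12\expect\left[\one_A(Z)\left(\tr(Z\Delta Z^T)-m\tr\Delta\right)\right]$.

Suppose first that every eigenvalue $\lambda$ of $\Delta$ is at least $-1/2$. Then $1-\frac1{1+\lambda}=\lambda-\frac{\lambda^2}{1+\lambda}\geq\lambda-2\lambda^2$ and $\ln(1+\lambda)\leq\lambda$. Hence $I-(I+\Delta)^{-1}\succeq\Delta-2\Delta^2$ and $\ln\det(I+\Delta)\leq\tr\Delta$, and $e^x\geq 1+x$ gives
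\begin{align*}
\frac{p_\Delta(z)}{p_0(z)}
&=\exp\left(\tfrac12\tr\left(z\left(I-(I+\Delta)^{-1}\right)z^T\right)-\tfrac m2\ln\det(I+\Delta)\right)\\
&\geq 1+\tfrac12\left(\tr(z\Delta z^T)-m\tr\Delta\right)-\|z\Delta\|_F^2.
\end{align*}
Multiply by $p_0(z)$ and integrate over $A$. The last term costs at most $\expect\|Z\Delta\|_F^2=m\|\Delta\|_F^2$, so
\begin{equation}\label{eq:tangent}
F(\Delta)\geq F(0)+L(\Delta)-m\|\Delta\|_F^2.
\end{equation}

If instead some eigenvalue is below $-1/2$, then $4\|\Delta\|_F^2>1\geq F(\Delta/2)$. Since $\Delta/2\succeq -I/2$, we may apply~\eqref{eq:tangent} to $\Delta/2$ and get
$$
F(0)+L(\Delta)\leq 2\big(F(0)+L(\Delta/2)\big)\leq 2F(\Delta/2)+\tfrac m2\|\Delta\|_F^2\leq\left(8+\tfrac m2\right)\|\Delta\|_F^2\leq 9m\|\Delta\|_F^2.
$$
The lemma now follows from $F(\Delta)\geq 0$.
\end{proof}

We also need the mean and variance of CountSketch.

\begin{lemma}\label{lm:moments}
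The matrix $\Delta_S=U^TS^TSU-I$ satisfies $\expect[\Delta_S]=0$ and $\expect\|\Delta_S\|_F^2\leq 2d^2/B$.
\end{lemma}
\begin{proof}
Let $u_1^T,\ldots,u_n^T$ be the rows of $U$, so that $\sum_i\|u_i\|_2^2=d$. The matrix $S^TS$ has ones on the diagonal and entries $c_{ij}=\sigma_i\sigma_j\one[h(i)=h(j)]$ off it. Therefore
$$
\Delta_S=U^T(S^TS-I)U=\sum_{i<j}c_{ij}\,(u_iu_j^T+u_ju_i^T).
$$
The $c_{ij}$ with $i<j$ have mean $0$ and variance $1/B$. They are uncorrelated, because in a product of two different ones some sign occurs exactly once. Thus $\expect[\Delta_S]=0$, and
\[
\expect\|\Delta_S\|_F^2=\frac1B\sum_{i<j}\|u_iu_j^T+u_ju_i^T\|_F^2\leq\frac4B\sum_{i<j}\|u_i\|_2^2\|u_j\|_2^2\leq\frac{2d^2}{B}.\qedhere
\]
\end{proof}

It remains to average over $S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $\tilde GU$ is distributed as $Z$. Given $S$, the rows of $GSU$ are independent centered Gaussians with covariance $(SU)^T(SU)=I+\Delta_S$, so $GSU$ is conditionally distributed as $Z_{\Delta_S}$. For every Borel set $A$ we therefore have
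\begin{align*}
\prob[\tilde GU\in A]-\prob[GSU\in A]&=F(0)-\expect[F(\Delta_S)]\\
&\leq -L(\expect[\Delta_S])+9m\,\expect\|\Delta_S\|_F^2&&\text{(by Lemma~\ref{lm:tangent})}\\
&\leq 18d^2m/B&&\text{(by Lemma~\ref{lm:moments}).}
\end{align*}
Taking the supremum over $A$ completes the proof.
\end{proof}

Finally, we check that the rate $1/B$ is the right one. The example appears at the end of the lower bound proof in~\cite{kpw}, where it is used for $B\leq d^2$. We evaluate it for all $B$.

\begin{lemma}\label{lm:lb}
Let $n\geq d\geq 2$, and let $U$ consist of the first $d$ columns of the $n\times n$ identity matrix. Then for all $m,B\geq 1$,
$$
D_{TV}(GSU,\tilde GU)\geq\min\left\{\frac12,\frac{d^2}{8B}\right\}.
$$
\end{lemma}
\begin{proof}
Consider the event that two columns agree up to sign. It has probability $0$ for $\tilde GU$, and it occurs for $GSU$ unless $h(1),\ldots,h(d)$ are distinct. They are distinct with probability
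$$
\prod_{i=1}^{d-1}\max\left\{0,1-\frac iB\right\}\leq e^{-d(d-1)/(2B)}\leq e^{-d^2/(4B)}.
$$
The bound follows since $1-e^{-x}\geq\frac12\min\{1,x\}$ for $x\geq 0$.
\end{proof}

\section{Discussion}
We have derived the guarantee for CountGauss from a tangent line inequality and a variance computation, and reduced the number of rows from $O(d^2m/\delta^2)$ to $O(d^2m/\delta)$.

The proof uses little about the sketch. For any random matrix $S$ that is independent of $G$ and has $\expect[\Delta_S]=0$, it gives $D_{TV}(GSU,\tilde GU)\leq 9m\,\expect\|\Delta_S\|_F^2$. For CountSketch, Lemma~\ref{lm:moments} only needs pairwise independent positions and, independently of them, $4$-wise independent signs.

Lemma~\ref{lm:lb} settles the dependence on $d$ and $\delta$ for fixed $m$. For constant $\delta$ and large $m$, the lower bound in~\cite{kpw} is $B=\Omega(d^2m/\log d)$. We have not determined the optimal joint dependence on all three parameters.

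\end{document}
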